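\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\cR{\mathcal{R}}
\def\cL{\mathcal{L}}
\def\cK{\mathcal{K}}
\def\oC{\overline{C}}
\def\Tr{\mathrm{Tr}\,}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\baselineskip=15pt

\title{Sharp product bounds for exponential determinants and spherical integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\small
{\bf Abstract.} We compare the Bessel function of a finite reflection group with the product of its rank one Bessel functions, and prove that the ratio is monotone on the Weyl chamber when all multiplicities are at least one. Several inequalities with best possible constants follow. In particular: {\it if $x_1\ge\cdots\ge x_n$ and $y_1\ge\cdots\ge y_n$, then $e^{-\sum x_iy_i}\det[e^{x_iy_j}]$ is at most $\prod_{i<j}(1-e^{-(x_i-x_j)(y_i-y_j)})$, and at least this product divided by $1!\,2!\cdots(n-1)!$}. The upper bound settles a conjecture posted by L\'ev\^eque. It says that the probability that $n$ Brownian bridges never meet is at most the product of the pairwise probabilities. The theorem covers the unitary and quaternionic Harish-Chandra--Itzykson--Zuber integrals and fails for the orthogonal one. The upper bound extends to Heckman--Opdam functions.
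}

\section{Exponential determinants and Bessel functions}

For a matrix with a suitable positivity property, the determinant does not exceed the product of the diagonal entries. This is Hadamard's inequality, and for structured matrices one would like to know how much it loses. A basic test case is the exponential matrix $[e^{x_iy_j}]$, where $x$ and $y$ lie in the cone $\bR^n_\downarrow$ of vectors with nonincreasing coordinates. Generalized Vandermonde matrices have this form, and so do Gaussian matrices up to diagonal factors. Set
$$
P(x,y)=e^{-\<x,y\>}\det[e^{x_iy_j}],\qquad x_{ij}=x_i-x_j,\qquad \sigma_n=1!\,2!\cdots(n-1)!.
$$
The exponential matrix is totally nonnegative, so Hadamard's inequality applies \cite{Pinkus} and gives $P(x,y)\le 1$. A second bound, $P(x,y)\le\sigma_n^{-1}\prod_{i<j}x_{ij}y_{ij}$, comes from the formula of Harish-Chandra \cite{HC} and Itzykson--Zuber \cite{IZ}: with $X=\mathrm{diag}(x)$ and $Y=\mathrm{diag}(y)$,
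\begin{equation}\label{hciz}
\int_{U(n)}e^{\Tr XUYU^*}\,dU=\sigma_n\,\frac{\det[e^{x_iy_j}]}{\prod_{i<j}x_{ij}y_{ij}}.
\end{equation}
Upper and lower bounds involving these Vandermonde factors are the subject of a recent note of Floater \cite{Floater}. The order of magnitude in all regimes was found by Graczyk and Sawyer \cite{GS1}: $P(x,y)$ lies between two multiples of $\prod_{i<j}x_{ij}y_{ij}/(1+x_{ij}y_{ij})$, with unspecified constants depending on $n$.

An exact inequality is conjectured in a note on L\'ev\^eque's web page \cite{Leveque}:
\begin{equation}\label{conj}
P(x,y)\le\prod_{i<j}\left(1-e^{-x_{ij}y_{ij}}\right).
\end{equation}
The factors are the values of $P$ for all the $2$-by-$2$ principal submatrices. The note records that \eqref{conj} is an identity for $n=2$ and can be proved directly for $n=3$. We know of no earlier proof for general $n$. We establish \eqref{conj} together with its optimal reverse.

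\begin{prop}\label{prop0} Let $x,y\in\bR^n_\downarrow$. Then
$$
\frac1{\sigma_n}\prod_{i<j}\left(1-e^{-x_{ij}y_{ij}}\right)\le P(x,y)\le\prod_{i<j}\left(1-e^{-x_{ij}y_{ij}}\right),
$$
and the constants $1/\sigma_n$ and $1$ are the best possible.
\end{prop}

These two bounds are the extreme values of a monotone function, and the monotonicity holds for every finite reflection group. To state it, let $\cR\subset\bR^n$ be a root system, not necessarily crystallographic, normalized by $|\alpha|^2=2$. Let $W$ be the group generated by the reflections $s_\alpha$, and fix positive roots $\cR_+$ with open chamber $C$. We write $x_\alpha=\<\alpha,x\>$. Sums and products over $\alpha$ run over $\cR_+$.

Given $W$-invariant multiplicities $k_\alpha>0$, the Dunkl kernel $E_k(x,y)$ is the real analytic solution of
\begin{equation}\label{dunkl}
\partial_\xi E_k(x,y)+\sum_\alpha k_\alpha\xi_\alpha\frac{E_k(x,y)-E_k(s_\alpha x,y)}{x_\alpha}=\<\xi,y\>E_k(x,y),\qquad \xi\in\bR^n,
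\end{equation}
with $E_k(0,y)=1$, the derivative being taken in $x$. The Bessel function is
$$
J_k(x,y)=\frac1{|W|}\sum_{w\in W}E_k(wx,y).
$$
It is symmetric, and $J_k(tx,y)=J_k(x,ty)$; see \cite{Opdam}, \cite{Rosler2}. For $W=S_n$ and $k=1$ it is the integral \eqref{hciz}. In rank one, $J_k(x,y)=e^{\<x,y\>}\varphi_k(x_\alpha y_\alpha)$, where
$$
\varphi_k(a)={}_1F_1(k;2k;-a)=\frac{\Gamma(2k)}{\Gamma(k)^2}\int_0^1e^{-as}\{s(1-s)\}^{k-1}\,ds .
$$
We consider the ratio
$$
Q_k(x,y)=\frac{J_k(x,y)}{e^{\<x,y\>}\prod_\alpha\varphi_{k_\alpha}(x_\alpha y_\alpha)}
$$
and the constants
$$
c_k=\int_{\bR^n}e^{-|x|^2/2}\prod_\alpha|x_\alpha|^{2k_\alpha}\,dx,\qquad
M_k=\frac{c_k}{(2\pi)^{n/2}|W|}\prod_\alpha\frac{\Gamma(k_\alpha)}{\Gamma(2k_\alpha)}.
$$
Here is the main result.

\begin{theorem}\label{th1} Suppose that $k_\alpha\ge1$ for all $\alpha$. Then, for all $x,x',y,y'\in\oC$,
$$
Q_k(x,y)\le Q_k(x+x',y+y').
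$$
If $x,y\in C$, then $Q_k(tx,y)$ equals $1$ at $t=0$ and tends to $M_k$ as $t\to\infty$.
\end{theorem}

For constant $k$, the Macdonald--Mehta formula \cite{Opdam}, \cite{Etingof} expresses $M_k$ through the degrees $d_1,\ldots,d_n$ of $W$:
\begin{equation}\label{MM}
M_k=\left(\frac{\Gamma(k)}{\Gamma(2k)}\right)^{|\cR_+|}\prod_{i=1}^n\frac{\Gamma(kd_i)}{\Gamma(k)}.
\end{equation}

Products of confluent hypergeometric functions were proposed by Bingham \cite{Bingham} as approximations to the $3$-by-$3$ orthogonal integral. Graczyk and Sawyer proved that, up to constants, $J_k(x,y)$ behaves like $e^{\<x,y\>}\prod_\alpha(1+x_\alpha y_\alpha)^{-k_\alpha}$ when $W=S_n$ and $k>0$ \cite{GS2}, and they conjectured this for all root systems. Other uniform estimates for Dunkl kernels and Weyl alternants were recently given by Langen \cite{Langen} and by Li and Zhang \cite{LZ}. Theorem \ref{th1} adds exact constants and the monotonicity behind them.

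Section 2 treats the case $k=1$, which contains Proposition \ref{prop0}. Section 3 deals with spherical integrals and shows that the assumption $k\ge1$ cannot be dropped. Theorem \ref{th1} is proved in Section 4. There the convexity of one function of one variable supplies all the signs needed in a maximum principle. Section 5 extends the upper bound to hypergeometric functions.

\section{Hadamard type inequalities}

For $k=1$ we have $\varphi_1(a)=(1-e^{-a})/a$, and $J_1(x,y)$ is a constant multiple of $A_W(x,y)/\prod_\alpha x_\alpha y_\alpha$, where
$$
A_W(x,y)=\sum_{w\in W}\det(w)\,e^{\<wx,y\>};
$$
see \cite{HC}, \cite{Opdam}. The limit in Theorem \ref{th1} identifies this constant with $M_1$. Hence, for $x,y\in C$,
\begin{equation}\label{Q1}
Q_1(x,y)=M_1\,\frac{e^{-\<x,y\>}A_W(x,y)}{\prod_\alpha(1-e^{-x_\alpha y_\alpha})},\qquad M_1=\prod_{i=1}^n(d_i-1)!.
\end{equation}

\subsection{With the symmetric group}

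For $W=S_n$ we have $\oC=\bR^n_\downarrow$, $A_W(x,y)=\det[e^{x_iy_j}]$ and $M_1=\sigma_n$. Theorem \ref{th1} then reads as follows.

\begin{cor}\label{corgaps} Let $x,y\in\bR^n$ have strictly decreasing coordinates. Then
$$
\frac{P(x,y)}{\prod_{i<j}(1-e^{-x_{ij}y_{ij}})}
$$
is a nondecreasing function of each of the gaps $x_i-x_{i+1}$ and $y_i-y_{i+1}$. If $x$ is replaced by $tx$, it tends to $1/\sigma_n$ as $t\to0^+$ and to $1$ as $t\to\infty$.
\end{cor}

This proves Proposition \ref{prop0}, since all its terms vanish when a gap is zero. For $n\ge3$ and nonzero gaps both inequalities are strict, because the ratio is a nonconstant, nondecreasing, analytic function of $t$.

Letting a single gap grow, we obtain a refinement of Fischer's inequality.

\begin{cor} Let $x,y\in\bR^n_\downarrow$, and let $A_1,A_2$ be the diagonal blocks of sizes $m$ and $n-m$ of $A=[e^{x_iy_j}]$. Then
$$
\det A\le\det A_1\,\det A_2\prod_{i\le m<j}\left(1-e^{-x_{ij}y_{ij}}\right).
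$$
\end{cor}

\begin{proof} We may suppose that all gaps are nonzero. Add $t$ to $x_1,\ldots,x_m$ and let $t\to\infty$. In the expansion of $P$, only the permutations preserving $\{1,\ldots,m\}$ survive, so $P$ tends to $e^{-\<x,y\>}\det A_1\det A_2$. The factors with $i\le m<j$ tend to $1$ and the others do not change. Now apply Corollary \ref{corgaps}.
\end{proof}

\begin{cor}\label{corgauss} Let $x\in\bR^n$ and $G=[g_{ij}]=[e^{-(x_i-x_j)^2/2}]$. Then
$$
\frac1{\sigma_n}\prod_{i<j}(1-g_{ij}^2)\le\det G\le\prod_{i<j}(1-g_{ij}^2).
$$
\end{cor}

\begin{proof} After a permutation, $x\in\bR^n_\downarrow$ and $\det G=P(x,x)$.
\end{proof}

The upper bound does not follow from positive definiteness and total nonnegativity. For $0<r<1$, the $3$-by-$3$ matrix $[r^{|i-j|}]$ has both properties. Its determinant is $(1-r^2)^2$, while the product is $(1-r^2)^2(1-r^4)$.

\begin{cor} Let $x,y\in\bR^n$ have strictly decreasing coordinates, and consider independent Brownian bridges from $x_i$ to $y_i$ in time $T$. Let $\Omega_{ij}$ be the event that the $i$-th and $j$-th bridges do not meet. Then
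$$
\frac1{\sigma_n}\prod_{i<j}\bP(\Omega_{ij})\le\bP\Big(\bigcap_{i<j}\Omega_{ij}\Big)\le\prod_{i<j}\bP(\Omega_{ij}).
$$
\end{cor}

\begin{proof} By the Karlin--McGregor formula \cite{KM}, the middle term is $P(x,y/T)$, and $\bP(\Omega_{ij})=1-e^{-x_{ij}y_{ij}/T}$.
\end{proof}

The intersection is already determined by the $n-1$ events $\Omega_{i,i+1}$. Nevertheless, all $n(n-1)/2$ factors may be kept in the upper bound.

\subsection{With other reflection groups}

By \eqref{Q1}, Proposition \ref{prop0} has a version for every finite reflection group.

\begin{cor}\label{coralt} For all $x,y\in\oC$,
$$
\frac{\prod_\alpha(1-e^{-x_\alpha y_\alpha})}{\prod_i(d_i-1)!}\le e^{-\<x,y\>}A_W(x,y)\le\prod_\alpha(1-e^{-x_\alpha y_\alpha}),
$$
and both constants are the best possible.
\end{cor}

By the reflection principle, the middle term is the ratio of the Dirichlet heat kernel of $C$ to the free heat kernel, for the generator $\Delta/2$ at time $1$.

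Next, let $\Sigma_+$ be the positive roots of a complex semisimple Lie algebra, with half sum $\rho$ and coroots $\beta^\vee=2\beta/|\beta|^2$. Let $\chi_\lambda(x)$ be the sum of $e^{\<\mu,x\>}$ over the weights $\mu$ of the irreducible module with highest weight $\lambda$, counted with multiplicity.

\begin{cor} Let $x\in\oC$, $q_\beta=e^{-\<\beta,x\>}$ and $\ell_\beta=\<\lambda+\rho,\beta^\vee\>$. Then
$$
\chi_\lambda(x)\ge\chi_\lambda(0)\,e^{\<\lambda,x\>}\prod_{\beta\in\Sigma_+}\frac{1+q_\beta+\cdots+q_\beta^{\ell_\beta-1}}{\ell_\beta}.
$$
\end{cor}

\begin{proof} By Weyl's character formula and \eqref{Q1}, the quotient of $\chi_\lambda(x)$ by $e^{\<\lambda,x\>}\prod_\beta(1+\cdots+q_\beta^{\ell_\beta-1})$ is $Q_1(x,\lambda+\rho)/M_1$. Its minimum over $\oC$ is attained at $x=0$.
\end{proof}

\section{Inequalities for spherical integrals}

We now let the multiplicities vary. Theorem \ref{th1} gives at once the following bounds.

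\begin{cor}\label{cortwo} Suppose that $k_\alpha\ge1$ for all $\alpha$. Then, for all $x,y\in\oC$,
$$
\prod_\alpha\varphi_{k_\alpha}(x_\alpha y_\alpha)\le e^{-\<x,y\>}J_k(x,y)\le M_k\prod_\alpha\varphi_{k_\alpha}(x_\alpha y_\alpha),
$$
and both constants are the best possible.
\end{cor}

Since $(1+a)^k\varphi_k(a)$ stays between two positive constants on $[0,\infty)$, this includes the Graczyk--Sawyer estimate for $k\ge1$.

For $W=S_n$ and $k=1/2,\,1,\,2$, the function $J_k(x,y)$ is the Haar integral of $\exp(\mathrm{Re}\,\Tr XUYU^*)$ over the orthogonal, unitary and compact symplectic group, respectively. Corollary \ref{cortwo} applies to the last two. In the unitary case, the infinitesimal form of Theorem \ref{th1} bounds the mean defect in Ky Fan's maximum principle.

\begin{cor} Let $x,y\in\bR^n$ have strictly decreasing coordinates. Let $Z=UYU^*$, where $U$ has density proportional to $e^{\Tr XUYU^*}$ with respect to Haar measure on $U(n)$. Then, for $1\le m<n$,
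$$
0\le\sum_{i\le m}(y_i-\bE Z_{ii})\le\sum_{i\le m<j}\left(\frac1{x_{ij}}-\frac{y_{ij}}{e^{x_{ij}y_{ij}}-1}\right).
$$
\end{cor}

\begin{proof} The first inequality is Ky Fan's. Let $\omega$ have its first $m$ coordinates equal to $1$ and the others equal to $0$. Then $\partial_\omega\log J_1=\sum_{i\le m}\bE Z_{ii}$, and the second inequality is $\partial_\omega\log Q_1\ge0$.
\end{proof}

The threshold $k=1$ is exact. In particular, the orthogonal integral behaves differently.

\begin{prop}\label{propfail} Let $W=S_3$ and $0<k<1$. Then both the monotonicity in Theorem \ref{th1} and the upper bound in Corollary \ref{cortwo} fail.
\end{prop}

\begin{proof} Take $x=(0,0,-1)$ and $y=(a,a,0)$ with $a>0$. For this $x$ we have $J_k(x,y)=\bE\,e^{-\<w,y\>}$, where $w$ has the Dirichlet law with parameters $(k,k,k)$; see for instance \cite{MP}. As $w_1+w_2$ has the beta law with parameters $(2k,k)$,
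$$
Q_k(x,y)=\frac{{}_1F_1(2k;3k;-a)}{{}_1F_1(k;2k;-a)^2}.
$$
For fixed $b>0$, Watson's lemma shows that ${}_1F_1(b;b+k;-a)$ equals
$$
\frac{\Gamma(b+k)}{\Gamma(k)}\,a^{-b}\left(1+\frac{b(1-k)}a+\frac{b(b+1)(1-k)(2-k)}{2a^2}+O(a^{-3})\right)
$$
as $a\to\infty$. By \eqref{MM}, $M_k=\Gamma(3k)\Gamma(k)/\Gamma(2k)^2$. Therefore
$$
Q_k(x,y)=M_k\left(1+\frac{k^2(1-k)}{a^2}+O(a^{-3})\right),
$$
which tends to $M_k$ from above.
\end{proof}

We do not know whether the lower bound in Corollary \ref{cortwo} holds for all positive multiplicities.

\section{Proof of Theorem \ref{th1}}

We use three standard facts, all of which can be found in \cite{Rosler2}. Fix $y$ and write $J=J_k(\cdot,y)$.
\begin{itemize}
\item[(a)] $LJ=|y|^2J$, where $L=\Delta+2\sum_\alpha k_\alpha x_\alpha^{-1}\partial_\alpha$.
\item[(b)] (R\"osler \cite{Rosler1}.) $E_k(x,y)=\int e^{\<x,z\>}d\mu_y(z)$ for a probability measure $\mu_y$ on the convex hull of the orbit $Wy$. By averaging, $J$ has a representation of the same kind.
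\item[(c)] $\int_{\bR^n}J(x)\,e^{-|x|^2/2}\prod_\alpha|x_\alpha|^{2k_\alpha}dx=c_k\,e^{|y|^2/2}$.
\end{itemize}
By (b), $J$ is log-convex and $\nabla\log J$ lies in the convex hull of $Wy$. If $x,y\in\oC$, then $\<x,z\>\le\<x,y\>$ for every $z$ in this hull, so $J(x)\le e^{\<x,y\>}$.

Two lemmas are needed. For $a\ge0$, put
$$
\psi_k(a)=a^k\varphi_k(a),\qquad \gamma_k(a)=k+a\,\frac{\varphi_k'(a)}{\varphi_k(a)} .
$$
Thus $\gamma_k$ is smooth on $[0,\infty)$ and equals $a\psi_k'/\psi_k$ for $a>0$. The first lemma is a statement about modified Bessel functions. Convexity results of this type go back to Simpson and Spector \cite{SS}, and we include a short proof.

\begin{lemma}\label{lem1} Let $k\ge1$. Then
\begin{equation}\label{ode}
\psi_k''+\psi_k'=\frac{k(k-1)}{a^2}\,\psi_k,
\end{equation}
the function $\psi_k$ increases to $\Gamma(2k)/\Gamma(k)$, and $\gamma_k$ is positive, decreasing and convex.
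\end{lemma}

\begin{proof} We drop the index $k$. Kummer's equation $a\varphi''+(2k+a)\varphi'+k\varphi=0$ gives \eqref{ode}. Hence $e^a\psi'$ is nondecreasing. It is positive for small $a>0$, so $\psi'>0$ and $\gamma>0$. The limit of $\psi$ is read from
$$
\psi(a)=\frac{\Gamma(2k)}{\Gamma(k)^2}\int_0^ae^{-s}s^{k-1}(1-s/a)^{k-1}\,ds .
$$
By \eqref{ode}, $a\gamma'=k(k-1)+(1-a)\gamma-\gamma^2$. Differentiating twice,
$$
a\gamma''+(a+2\gamma)\gamma'=-\gamma,\qquad a\gamma'''+(1+a+2\gamma)\gamma''=-2\gamma'(1+\gamma').
$$
The function $v=e^a\psi^2$ satisfies $av'=(a+2\gamma)v$. Therefore
$$
a(v\gamma')'=-v\gamma,\qquad a\{v(1+\gamma')\}'=v(a+\gamma),\qquad (av\gamma'')'=-2v\gamma'(1+\gamma').
$$
Since $v(0)=0$, the first two identities give $-1<\gamma'<0$ on $(0,\infty)$. The third one then gives $\gamma''>0$.
\end{proof}

The second lemma controls the interaction between distinct roots. Its part (i), and the reduction to planes used in the proof, are classical \cite{Dunkl}.

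\begin{lemma}\label{lem2} Let $f_\alpha$ be real functions on $(0,\infty)^2$, depending only on the $W$-orbit of $\alpha$. Fix $y\in C$ and define on $C$
$$
V(x)=-\sum_{\alpha\ne\beta}\<\alpha,\beta\>\,\frac{f_\alpha(x_\alpha,y_\alpha)\,f_\beta(x_\beta,y_\beta)}{x_\alpha x_\beta},
$$
where the sum runs over ordered pairs of positive roots.
\begin{itemize}
\item[{\rm(i)}] If each $f_\alpha$ is constant, then $V=0$.
\item[{\rm(ii)}] If each $f_\alpha$ is nonnegative and nonincreasing in both variables, then $V\ge0$.
\item[{\rm(iii)}] If each $f_\alpha(s,t)$ is a smooth, nonnegative, nonincreasing and convex function of the product $st$, then $\partial_\xi V\le0$ for all $\xi\in\oC$.
\end{itemize}
\end{lemma}

\begin{proof} Group the pairs according to the plane they span. The roots lying in such a plane form a dihedral root system. The orthogonal projection onto the plane maps $C$ into its open chamber and $\oC$ into its closed chamber. So we may assume that $n=2$ and that there are $m\ge2$ positive roots $\alpha_0,\ldots,\alpha_{m-1}$.

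In suitable coordinates, $\alpha_j=\sqrt2\,(\sin\frac{j\pi}m,\cos\frac{j\pi}m)$. We use this formula for all integers $j$, so that $\alpha_{j+m}=-\alpha_j$. In polar coordinates,
$$
X_j:=\<\alpha_j,x\>=r\sin\theta_j,\qquad \theta_j=\theta+\frac{j\pi}m,\qquad 0<\theta<\frac\pi m,
$$
and similarly $Y_j:=\<\alpha_j,y\>=r'\sin\theta'_j$. The numbers $f_j=f_{\alpha_j}(|X_j|,|Y_j|)$ and $z_j=\cot\theta_j$ are $m$-periodic in $j$. Let $p=\lfloor(m-1)/2\rfloor$. We have $\<\alpha_j,\alpha_l\>=2\cos(\theta_j-\theta_l)$ and
\begin{equation}\label{cot}
z_l-z_j=\frac{r^2\sin(\theta_j-\theta_l)}{X_jX_l}.
\end{equation}
Hence, for distinct $j,l\in\{0,\ldots,m-1\}$,
$$
\frac{\<\alpha_j,\alpha_l\>}{X_jX_l}=\frac2{r^2}\big\{(z_l-z_p)\cot(\theta_j-\theta_l)+(z_j-z_p)\cot(\theta_l-\theta_j)\big\}.
$$
Summing over the pairs,
$$
V=-\frac4{r^2}\sum_{l=0}^{m-1}f_l\,(z_l-z_p)\sum_{d=1}^{m-1}f_{l+d}\cot\frac{d\pi}m .
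$$
We combine the terms $d$ and $m-d$ and use \eqref{cot} again. This gives
\begin{equation}\label{dihedral}
V=4\sum_{\substack{0\le l<m\\ l\ne p}}\ \sum_{1\le d<m/2}\cot\frac{d\pi}m\,\sin\frac{(p-l)\pi}m\ \frac{f_l\,(f_{l-d}-f_{l+d})}{X_lX_p}.
\end{equation}
The reflection $s_{\alpha_l}$ maps $\alpha_{l+d}$ to $-\alpha_{l-d}$. So $f_{l-d}$ and $f_{l+d}$ are values of the same function, and (i) follows.

For (ii), observe that
$$
X_{l+d}^2-X_{l-d}^2=r^2\sin2\theta_l\,\sin\frac{2d\pi}m,
$$
and likewise for $Y$. If $l<p$, then $\theta_l,\theta_l'\in(0,\pi/2)$, so $f_{l-d}\ge f_{l+d}$. If $l>p$, then $\theta_l,\theta'_l\in(\pi/2,\pi)$, so $f_{l-d}\le f_{l+d}$. In both cases the corresponding term of \eqref{dihedral} is nonnegative.

We turn to (iii). The closed chamber is generated by its two edges, which are exchanged by reversing the labelling of the roots. So it suffices to treat the direction $\xi$ with $\<\alpha_j,\xi\>=\sin(j\pi/m)$. The products $a_j=X_jY_j$ are $m$-periodic in $j$ and nondecreasing along $\xi$. Thus each $f_j$ is nonincreasing along $\xi$. Moreover,
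$$
f_{l-d}-f_{l+d}=D_{l,d}\,(a_{l+d}-a_{l-d}),
$$
where $D_{l,d}$ is the mean of $-f'$ over the segment joining $a_{l-d}$ and $a_{l+d}$, and $f$ is the convex function attached to $\alpha_{l\pm d}$. By convexity, $D_{l,d}$ is nonnegative and nonincreasing along $\xi$. Next,
\begin{align*}
a_{l+d}-a_{l-d}&=rr'\sin(\theta_l+\theta_l')\sin\frac{2d\pi}m\\
&=\frac{r'\sin(2d\pi/m)}{\sin(\pi/m)}\left\{\sin\Big(\frac\pi m-\theta'\Big)X_{2l}+\sin\theta'\,X_{2l+1}\right\}.
\end{align*}
This is a combination of $X_{2l}$ and $X_{2l+1}$ with positive coefficients independent of $x$. If $l>p$, then $2l\ge m$, and we replace these two terms by $-X_{2l-m}$ and $-X_{2l+1-m}$; the sign is absorbed by the sine in \eqref{dihedral}. Consequently $V$ is a combination, with positive constant coefficients, of functions
$$
f_l\,D_{l,d}\,\frac{X_i}{X_lX_p},
$$
where either $0\le i\le l$, or $l<p$ and $0\le i\le 2l+1\le l+p\le m-2$.

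It remains to see that $X_i/(X_lX_p)$ is nonincreasing along $\xi$. For $0\le j<m$, put
$$
\tau_j=\partial_\xi\log X_j=\frac{\sin(j\pi/m)}{X_j}=\frac{\sin\theta}r\,(z_0-z_j).
$$
These numbers are nonnegative and increase with $j$. We need $\tau_i\le\tau_l+\tau_p$, which is clear if $i\le l$. In the other case $\tau_i\le\tau_{l+p}$, so it is enough to check that $z_p-z_{l+p}\le z_0-z_l$. By \eqref{cot}, this follows from
$$
X_pX_{l+p}-X_0X_l=r^2\sin\frac{p\pi}m\,\sin\Big(2\theta+\frac{(l+p)\pi}m\Big)\ge0,
$$
where we used $l+p\le m-2$ and $\theta<\pi/m$.
\end{proof}

The proof of the theorem applies the maximum principle for cooperative systems \cite{PW} to the gradient of $\log Q_k$. The cooperative structure is an analytic counterpart of the familiar monotone coupling of the gaps in Dyson's Brownian motion.

\begin{proof}[Proof of Theorem \ref{th1}] Components orthogonal to $\cR$ only multiply $J_k$ by an exponential and change neither $Q_k$ nor $M_k$. So we assume that $\cR$ spans $\bR^n$. Let $\alpha_1,\ldots,\alpha_n$ now denote the simple roots, and let $\omega_1,\ldots,\omega_n$ be the dual basis, which generates the cone $\oC$. Fix $y\in C$. Since $Q_k$ is continuous and symmetric, the monotonicity will follow once we show that
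\begin{equation}\label{goal}
u_i:=\partial_{\omega_i}\log Q_k(\cdot,y)\ge0\quad\text{on }C,\qquad i=1,\ldots,n.
\end{equation}

\medskip\noindent
{\it Step 1: a differential inequality.} On $C$, define
$$
\delta=\prod_\alpha x_\alpha^{k_\alpha},\qquad q=\sum_\alpha\frac{2k_\alpha(k_\alpha-1)}{x_\alpha^2},\qquad
\Phi=\delta J,\qquad \Psi=e^{\<x,y\>}\prod_\alpha\psi_{k_\alpha}(x_\alpha y_\alpha).
$$
Lemma \ref{lem2}(i) gives $\Delta\delta=q\delta$. Hence $(\Delta-q)(\delta f)=\delta Lf$ for smooth $f$, and by (a),
\begin{equation}\label{eqPhi}
\Delta\Phi=(|y|^2+q)\Phi .
\end{equation}
Let $g_\alpha(s)=\gamma_{k_\alpha}(sy_\alpha)/s$, so that $\nabla\log\Psi=y+\sum_\alpha g_\alpha(x_\alpha)\,\alpha$. Equation \eqref{ode} says that $g_\alpha'+g_\alpha^2+y_\alpha g_\alpha=k_\alpha(k_\alpha-1)/s^2$. Expanding $\Delta\log\Psi+|\nabla\log\Psi|^2$, we get
\begin{equation}\label{eqPsi}
\Delta\Psi=(|y|^2+q-V)\Psi,
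\end{equation}
where $V$ is the function of Lemma \ref{lem2} for $f_\alpha(s,t)=\gamma_{k_\alpha}(st)$.

The function $u=\log(\Phi/\Psi)$ differs from $\log Q_k(\cdot,y)$ by a constant. By \eqref{eqPhi} and \eqref{eqPsi},
$$
\Delta u+|\nabla u|^2+2\<\nabla\log\Psi,\nabla u\>=V.
$$
Differentiate along $\omega_i$ and use $\nabla u=\sum_ju_j\alpha_j$. Lemmas \ref{lem1} and \ref{lem2}(iii) yield
\begin{equation}\label{system}
\cL u_i+2\sum_jH_{ij}u_j=\partial_{\omega_i}V\le0,
\end{equation}
where $\cL=\Delta+2\<\nabla\log\Phi,\nabla\>$ and
$$
H_{ij}=\partial_{\omega_i}\partial_{\alpha_j}\log\Psi=-\sum_\alpha\kappa_\alpha\<\alpha,\omega_i\>\<\alpha,\alpha_j\>,\qquad \kappa_\alpha=-g_\alpha'(x_\alpha).
$$

\medskip\noindent
{\it Step 2: the signs of $H$.} With $a=x_\alpha y_\alpha$, we have
$$
\kappa_\alpha=\frac{\gamma_{k_\alpha}(a)-a\gamma_{k_\alpha}'(a)}{x_\alpha^2}.
$$
By Lemma \ref{lem1}, the numerator is positive and nonincreasing in $a$. So $\kappa_\alpha$ is a positive nonincreasing function of $x_\alpha$ and of $y_\alpha$.

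Let $i\ne j$. The root $\alpha_j$ does not contribute to $H_{ij}$, and $s_{\alpha_j}$ permutes the other positive roots. Take such a root $\alpha$ with $\<\alpha,\alpha_j\>>0$, and let $\beta=s_{\alpha_j}\alpha=\alpha-\<\alpha,\alpha_j\>\alpha_j$. Then $k_\beta=k_\alpha$, $x_\beta\le x_\alpha$ and $y_\beta\le y_\alpha$, so $\kappa_\beta\ge\kappa_\alpha$. The two roots together contribute $(\kappa_\beta-\kappa_\alpha)\<\alpha,\omega_i\>\<\alpha,\alpha_j\>\ge0$ to $H_{ij}$.

The sum $\zeta$ of the positive roots lies in $C$, and $\zeta=\sum_jb_j\alpha_j$ with all $b_j>0$. We conclude that
\begin{equation}\label{signs}
H_{ij}\ge0\quad(i\ne j),\qquad \sum_jH_{ij}b_j=-\sum_\alpha\kappa_\alpha\<\alpha,\omega_i\>\<\alpha,\zeta\>\le0 .
\end{equation}

\medskip\noindent
{\it Step 3: behaviour at infinity.} Let $e_i=\<\omega_i,y\>-\partial_{\omega_i}\log J$. By (b), $e_i$ is nonnegative and bounded. Since each $\varphi_{k_\alpha}$ decreases, $u_i\ge-e_i$.

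Put $|k|=\sum_\alpha k_\alpha$. Equation \eqref{dunkl} with $\xi=x$ and the positivity of $E_k$ show that $t\mapsto t^{|k|}e^{-t\<x,y\>}E_k(tx,y)$ is nondecreasing for $t>0$. On the unit sphere, $e^{-\<x,y\>}E_k(x,y)\ge e^{-2|y|}$ by (b). Thus
$$
J(x)\ge|W|^{-1}e^{-2|y|}\,|x|^{-|k|}e^{\<x,y\>},\qquad x\in C,\ |x|\ge1 .
$$
As $\log J$ is convex and vanishes at $0$, we get for these $x$
\begin{equation}\label{defect}
\sum_ix_{\alpha_i}e_i=\<x,y-\nabla\log J\>\le\<x,y\>-\log J\le 2|y|+\log|W|+|k|\log|x|.
\end{equation}
Choose $\mu\in(0,|y|)$ so close to $|y|$ that the closed cone $\cK=\{x:\<x,y\>\ge\mu|x|\}$ is contained in $C\cup\{0\}$. On $\cK$, each $x_{\alpha_i}$ is at least a fixed positive multiple of $|x|$. By \eqref{defect}, $e_i\to0$ as $x\to\infty$ in $\cK$.

\medskip\noindent
{\it Step 4: barriers.} By \eqref{eqPhi}, $\cL(f/\Phi)=(\Delta f-qf-|y|^2f)/\Phi$ for smooth $f$ on $C$. Lemma \ref{lem2}(i) shows that $f=\prod_\alpha x_\alpha^{1-k_\alpha}$ satisfies $\Delta f=qf$. Hence
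$$
h_1=J^{-1}\prod_\alpha x_\alpha^{1-2k_\alpha}
$$
satisfies $\cL h_1=-|y|^2h_1<0$. It tends to $+\infty$ at every point of the boundary of $C$.

Next, fix $\mu'\in(\mu,|y|)$ and let
\begin{equation}\label{barrier}
B(x)=\exp\Big(\mu'\sqrt{\Lambda^2+|x|^2}\Big).
\end{equation}
Then $LB\le\{\mu'^2+\mu'(n+2|k|)/\Lambda\}B\le|y|^2B$ if $\Lambda$ is large. So $h_2=B/J$ satisfies $\cL h_2\le0$. On $C\setminus\cK$ we have $J\le e^{\mu|x|}$, whence $h_2\ge e^{(\mu'-\mu)|x|}$. Put $h=h_1+h_2$; thus $h>0$ and $\cL h<0$.

\medskip\noindent
{\it Step 5: the maximum principle.} Let $\varepsilon>0$ and
$$
\Theta=\min_i\frac{u_i}{b_i}+\varepsilon h .
$$
Suppose that the set $S=\{x\in C:\Theta(x)\le-\tau\}$ is nonempty for some $\tau>0$. On $S$ we have $\max_ie_i/b_i\ge\tau+\varepsilon h$. In particular, $h$ is bounded on $S$. Hence $S\setminus\cK$ is bounded by Step 4, and $S\cap\cK$ is bounded by Step 3. Because of $h_1$, the set $S$ does not accumulate at the walls. So $S$ is compact, and $\Theta$ attains a negative minimum at some $x_0\in C$.

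Let $i$ minimize $u_i(x_0)/b_i$, and call this minimum $\vartheta$. Then $\vartheta<0$, and $u_i/b_i+\varepsilon h$ has a minimum at $x_0$. Therefore, at $x_0$,
$$
\cL u_i\ge-\varepsilon b_i\,\cL h>0 .
$$
At the same point $u_j\ge\vartheta b_j$ for all $j$, with equality for $j=i$. By \eqref{signs},
$$
\sum_jH_{ij}u_j\ge\vartheta\sum_jH_{ij}b_j\ge0 .
$$
These two inequalities contradict \eqref{system}. Thus $\Theta\ge0$ on $C$, and letting $\varepsilon\to0$ proves \eqref{goal}.

\medskip\noindent
{\it Step 6: the limit.} Clearly $Q_k(0,y)=1$. Let $M\in[1,\infty]$ be the supremum of $Q_k$ on $\oC\times\oC$. By monotonicity, $Q_k(x,y)\to M$ whenever all the $x_\alpha$ and $y_\alpha$ tend to $+\infty$. In particular, $Q_k(tx,y)=Q_k(\sqrt t\,x,\sqrt t\,y)\to M$ for $x,y\in C$. To compute $M$, write (c) in the form
$$
\frac{c_k}{|W|}=\int_CQ_k(x,y)\prod_\alpha\Big\{\Big(\frac{x_\alpha}{y_\alpha}\Big)^{k_\alpha}\psi_{k_\alpha}(x_\alpha y_\alpha)\Big\}\,e^{-|x-y|^2/2}\,dx .
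$$
Replace $y$ by $ty$, substitute $x=ty+z$, and let $t\to\infty$. By Lemma \ref{lem1}, the integrand tends to $M e^{-|z|^2/2}\prod_\alpha\Gamma(2k_\alpha)/\Gamma(k_\alpha)$ for each $z\in\bR^n$. Fatou's lemma shows that $M<\infty$. For $t\ge1$, the integrand is then bounded by a constant times $e^{-|z|^2/2}\prod_\alpha(1+|z_\alpha|/y_\alpha)^{k_\alpha}$. Dominated convergence gives $M=M_k$.
\end{proof}

When $k=1$ and $W$ is a Weyl group, there is also an algebraic route to the upper bound. It uses the PBW-graded modules studied by Feigin, Fourier and Littelmann \cite{FFL}. In the graded module the lowering operators commute, and the $(\<\lambda,\beta^\vee\>+1)$-th power of the one attached to $\beta\in\Sigma_+$ kills the highest weight vector. Counting the remaining monomials gives
$$
\chi_\lambda(x)\le e^{\<\lambda,x\>}\prod_{\beta\in\Sigma_+}\Big(1+q_\beta+\cdots+q_\beta^{\<\lambda,\beta^\vee\>}\Big).
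$$
Replace $(\lambda,x)$ by $(N\lambda,x/N)$, apply Weyl's formula, and let $N\to\infty$. This yields the upper bound of Corollary \ref{coralt} for $y=\lambda$, hence for all $y\in\oC$ by homogeneity and density. The argument does not reach other multiplicities or noncrystallographic groups.

\section{Hypergeometric functions}

We finish with a curved version of the upper bound. Let $\Sigma$ be a reduced crystallographic root system spanning $\bR^n$, with positive roots $\Sigma_+$, chamber $C$ and multiplicities $k_\beta\ge1$. In this section $\rho=\frac12\sum_\beta k_\beta\beta$, and sums and products over $\beta$ run over $\Sigma_+$. Let $F_k(x,y)$ be the Heckman--Opdam hypergeometric function with spectral parameter $y$. It is continuous in $(x,y)$ and smooth in $x$. For special values of $k$, it is the spherical function of a symmetric space of noncompact type.

For $y\in C$, set
$$
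\Phi(x)=F_k(x,y)\prod_\beta\Big(2\sinh\frac{\<\beta,x\>}2\Big)^{k_\beta},\qquad
q(x)=\sum_\beta\frac{k_\beta(k_\beta-1)|\beta|^2}{4\sinh^2(\<\beta,x\>/2)}.
$$
We need three known facts. The first two are in \cite[Part I]{HS}, and the third is due to Schapira \cite{Schapira}.
\begin{itemize}
\item[(d)] $\Delta\Phi=(|y|^2+q)\Phi$ on $C$.
\item[(e)] For $y$ in a dense subset of $C$, the Harish-Chandra expansion shows that, as $\min_\beta\<\beta,x\>\to\infty$,
$$
e^{-\<x,y\>}\Phi(x)\to\prod_\beta\frac{\Gamma(\<y,\beta^\vee\>)\,\Gamma(\<\rho,\beta^\vee\>+k_\beta)}{\Gamma(\<y,\beta^\vee\>+k_\beta)\,\Gamma(\<\rho,\beta^\vee\>)}.
$$
\item[(f)] On $\oC$, the function $e^{-\<x,y\>}\Phi(x)$ is bounded by a polynomial in $|x|$.
\end{itemize}
The rank one factor is now the positive function
$$
\phi_k(t,\nu)={}_2F_1(k,k-\nu;2k;1-e^{-t})=\frac{\Gamma(2k)}{\Gamma(k)^2}\int_0^1\{s(1-s)\}^{k-1}(1-s+se^{-t})^{\nu-k}\,ds .
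$$
The limit in (e) is the Gindikin--Karpelevich product. The next theorem turns this asymptotic factorization into an inequality on the whole chamber.

\begin{theorem}\label{th2} Suppose that $k_\beta\ge1$ for all $\beta$. Then, for all $x,y\in\oC$,
$$
F_k(x,y)\le N_k\,e^{\<y-\rho,x\>}\prod_\beta\phi_{k_\beta}(\<\beta,x\>,\<y,\beta^\vee\>),
$$
where the constant
$$
N_k=\prod_\beta\frac{\Gamma(\<\rho,\beta^\vee\>+k_\beta)\,\Gamma(k_\beta)}{\Gamma(\<\rho,\beta^\vee\>)\,\Gamma(2k_\beta)}
$$
is the best possible.
\end{theorem}

\begin{proof} For $k\ge1$ and $t,\nu>0$, let $\psi_k(t,\nu)=(1-e^{-t})^k\phi_k(t,\nu)$; this replaces the function $\psi_k$ of Section 4. We drop the index and write primes for derivatives in $t$. The hypergeometric equation gives
$$
\psi''+\nu\psi'=\frac{\eta(t)}{t^2}\,\psi,\qquad \eta(t)=k(k-1)\Big(\frac{t/2}{\sinh(t/2)}\Big)^2,
$$
and Gauss's formula gives $\psi\to\Gamma(2k)\Gamma(\nu)/\{\Gamma(k)\Gamma(\nu+k)\}$ as $t\to\infty$. The function $\eta$ is nonnegative and nonincreasing. As in Lemma \ref{lem1}, $e^{\nu t}\psi'$ is nondecreasing, so $\gamma=t\psi'/\psi$ is positive. This function is smooth up to $t=0$, where it equals $k$, and
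$$
t\gamma'=\eta+(1-\nu t)\gamma-\gamma^2 .
$$
Differentiate this equation in $t$ and in $\nu$. With $v=e^{\nu t}\psi^2$, we find
$$
t\,(v\gamma')'=v\,(\eta'-\nu\gamma)\le0,\qquad t\,\Big(\frac{v\,\partial_\nu\gamma}{t}\Big)'=-v\gamma\le0 .
$$
Both $v\gamma'$ and $v\,\partial_\nu\gamma/t$ tend to $0$ as $t\to0$. Hence $\gamma$ is nonincreasing in $t$ and in $\nu$.

By continuity, we may suppose that $y$ is as in (e). Let
$$
\Psi(x)=N_k\,e^{\<x,y\>}\prod_\beta\psi_{k_\beta}(\<\beta,x\>,\<y,\beta^\vee\>).
$$
The claim is $\Phi\le\Psi$ on $C$. By (e), $\Phi/\Psi\to1$ as $\min_\beta\<\beta,x\>\to\infty$, which also shows that $N_k$ cannot be lowered.

Write each root as $\beta=\ell\alpha$ with $|\alpha|^2=2$ and $\ell>0$. The computation leading to \eqref{eqPsi} gives $\Delta\Psi=(|y|^2+q-V)\Psi$. Here $V$ is the function of Lemma \ref{lem2}, with $f_\alpha(s,t)$ equal to $\gamma(\ell s,t/\ell)$ for the multiplicity $k_\beta$. By part (ii) of that lemma, $V\ge0$.

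Take $\cK$ as in Step 3 and $B$ as in \eqref{barrier}, with $\Lambda$ so large that $\Delta B\le|y|^2B$. For $\varepsilon>0$, let
$$
w=\Phi-(1+\varepsilon)\Psi-\varepsilon B .
$$
Since $q\ge0$, we have $\Delta w\ge(|y|^2+q)w$ on $C$. The function $w$ is continuous on $\oC$. It is negative on the walls, where $\Phi$ and $\Psi$ vanish. It is also negative for large $|x|$, by (e) inside $\cK$ and by (f) outside $\cK$. At a positive maximum we would have $\Delta w>0$, which is impossible. Thus $w\le0$, and we let $\varepsilon\to0$.
\end{proof}

Theorem \ref{th2} applies to the spherical functions of every symmetric space of noncompact type whose restricted root system is reduced and has all multiplicities at least two. Its proof uses only the sign of $V$. The monotonicity in Theorem \ref{th1} also relied on Lemma \ref{lem2}(iii), which requires a function of the single product $x_\alpha y_\alpha$. We leave open whether the ratio of the two sides in Theorem \ref{th2} is monotone as well.

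\end{document}
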